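\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Relative Trisections by Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every open book on the boundary of a compact, connected, oriented $4$--manifold, with any number of boundary components, is induced by a relative trisection. One local move builds the trisection, makes its sectors standard and balances it. The whole argument, including the identification of the sectors with the standard model, uses only elementary Morse theory and general position. It also yields a trisection diagram without handle slides.
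\end{abstract}

\maketitle

Gay and Kirby~\cite{gk} proved that an open book on the connected boundary of a $4$--manifold extends to a relative trisection, and Castro~\cite{castro} allowed several boundary components. Castro, Gay and Pinz\'on-Caicedo~\cite{cgp} gave an explicit proof, in which the attaching link of the $2$--handles is projected to a surface, the projection is adjusted, the crossings are resolved, and the middle sector is recognized by sliding and cancelling handles. It is quicker to split the exterior of the link. For closed manifolds this is done by Meier, Schirmer and Zupan~\cite{msz} and by Lambert-Cole and Miller~\cite{lm}. For manifolds with boundary it is done by Dissler~\cite[\S6]{dissler}, whose proof is the closest to ours. He works with a definition asking that the sectors and their intersections be compression bodies. The definition in~\cite{gk,cgp} asks in addition that each sector, with the splitting of its boundary, be a fixed model. In the closed case one usually gets this from Waldhausen's classification of Heegaard splittings~\cite{waldhausen}, and the same route in the relative case calls for a sutured version of that classification.

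This note proves the theorem with the model definition and uses no classification of splittings, no Cerf theory and no extension theorem for diffeomorphisms. The underlying decomposition is that of~\cite{msz,lm,dissler}, and our one move is also known. Along trivial arcs it is the stabilization of~\cite{gk}; along other arcs it occurs in the trisection of $S^2\times S^2$ in~\cite[\S2]{gk}, credited there to a picture of Edwards, and among the modifications of Courte, Moussard, Ren and Zhou~\cite{cmrz}. What we simplify is the proof that the result is a trisection. A $2$--handle is itself a summand of the model, so the middle sector is standard by definition. The other two become standard on repeating the move, because two Morse functions on a $3$--manifold share a graph without local minima. Sections~\ref{sec:proof} and~\ref{sec:graphs} contain the complete proof, and Section~\ref{sec:diagrams} draws the diagram.

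\section{Turning Handle Decompositions into Relative Trisections}\label{sec:proof}

Manifolds are smooth, compact and oriented, and corners are rounded as usual. Cobordisms may have product sides. Recall that a connected $d$--dimensional cobordism with both ends nonempty has a handle decomposition, ordered by index, with no $0$-- or $d$--handles~\cite{milnor}.

Let $X$ be a connected $4$--manifold with $m\geq1$ boundary components. An \emph{open book} on $\partial X$ consists of a link $\Lambda$ meeting every component and a fibration $\partial X\setminus\Lambda\to S^1$ equal to the angular coordinate near $\Lambda$. A \emph{page} $P$ is the closure of a fiber. Its $j$th component has genus $p_j$ and $b_j\geq1$ boundary circles, and we set $p=\sum p_j$ and $l=\sum(2p_j+b_j-1)$. A \emph{chapter} is the union of the pages over a closed arc of $S^1$.

\begin{question}
What must be done to a handle decomposition of $X$ to make it a trisection inducing a prescribed open book?
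\end{question}

We will see that it is enough to dig tunnels, and so prove the following.

\begin{theorem}[\cite{gk,castro,cgp}]\label{thm:main}
Every open book on $\partial X$ is induced by a $(g,k;p_1,b_1;\dots;p_m,b_m)$ relative trisection of $X$, for some $g$ and $k$.
\end{theorem}

Here are the definitions. A \emph{sector} is a $4$--manifold whose boundary is divided into three \emph{faces} $\partial^0,\partial^-,\partial^+$. Its \emph{inner boundary} is $\partial^-\cup\partial^+$ and its \emph{central surface} is $\partial^-\cap\partial^+$. There are two basic examples:
\begin{itemize}
\item $U=P\times D^2$, whose faces are three chapters of the product open book on its boundary;
\item $T=D^2\times D^2$, with $\partial^0=\emptyset$, $\partial^-=S^1\times D^2$ and $\partial^+=D^2\times S^1$.
\end{itemize}
A \emph{split $1$--handle} is a $1$--handle $[0,1]\times D^2\times[-1,1]$ attached to the inner boundary at two points of the central surface, so that on its feet $\partial^-$ and $\partial^+$ are given by the sign of the last coordinate. The same sign extends the two faces over the handle.

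\begin{definition}\label{def:trisection}
A sector is \emph{standard} if it is connected and is obtained by attaching split $1$--handles to the disjoint union of $U$ and some copies of $T$.
\end{definition}

Sliding feet along the central surface shows that a standard sector is the boundary sum of the components of $U$, of $s$ copies of $T$, and of $n$ copies of $S^1\times B^3$ with the genus one splitting of its boundary. It is determined by its \emph{type} $(n,s)$, and it is the model $Z_k\cong\natural^kS^1\times B^3$ of~\cite{gk,cgp}, with its three faces, where
\[ k=l+n,\qquad g=p+n+s. \]
The copies of $T$ are the $s$ stabilizations in that model. Sign conventions play no role, since each summand has a symmetry exchanging $\partial^\pm$ and an orientation reversing symmetry preserving them.

\begin{definition}
A \emph{relative trisection} is a decomposition $X=X_1\cup X_2\cup X_3$ into standard sectors of one type, the faces of $X_i$ being $X_i\cap\partial X$, $X_i\cap X_{i-1}$ and $X_i\cap X_{i+1}$, with indices mod $3$. It \emph{induces} the open book formed by the three chapters $X_i\cap\partial X$.
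\end{definition}

Let $N$ be a connected $3$--manifold whose boundary is two copies $P^\pm$ of $P$ joined along $\partial P$. A \emph{compression body} is a connected manifold made from a collar of a page by adding $1$--handles on the side opposite the page. A \emph{splitting} $N=A\cup B$ divides $N$ along a surface into compression bodies on $P^-$ and $P^+$. An arc in either half is \emph{trivial} if it is parallel into this surface. To \emph{stabilize} is to transfer a tube around a trivial arc to the other half. From either side, this is connected sum with the genus one splitting of $S^3=\partial T$. The next lemma is proved directly in Section~\ref{sec:graphs}.

\begin{lemma}[Reidemeister--Singer]\label{lem:rs}
Any two splittings of $N$ become isotopic rel $\partial N$ after stabilizations.
\end{lemma}

Now for the move. Suppose $X$ is divided into three sectors, not necessarily standard, whose \emph{walls} $H_{ij}=X_i\cap X_j$ meet along the common central surface $\Sigma$ like three pages along a binding. Let $\{i,j,j'\}=\{1,2,3\}$, and let $a$ be a properly embedded arc in $H_{jj'}$ with ends in the interior of $\Sigma$. To \emph{tunnel along $a$} is to take a tubular neighborhood of $a$ away from $X_j\cup X_{j'}$ and give it to $X_i$.

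\begin{lemma}\label{lem:tunnel}
Tunneling adds a split $1$--handle to $X_i$. Up to a diffeomorphism supported near $a$, it changes $X_j$ only by transferring a tube around $a$ from the face $H_{jj'}$ to the face $H_{ij}$, and likewise for $X_{j'}$.
\end{lemma}

\begin{proof}
Write the neighborhood as $a\times D^2\times[-1,1]$, where the sign of the last coordinate distinguishes $X_j$ from $X_{j'}$. This is a split $1$--handle on $X_i$. The half taken from $X_j$ is a $4$--ball $a\times D^2\times[0,1]$, which meets $\partial X_j$ in the $3$--ball
\[ (a\times D^2\times\{0\})\cup(\partial a\times D^2\times[0,1]). \]
Pushing across the $4$--ball identifies the new $X_j$ with the old one. It carries the new face $H_{ij}$ to the union of the old $H_{ij}$ with this $3$--ball, that is, with the tube $a\times D^2\times\{0\}$.
\end{proof}

In particular, \emph{tunneling along a trivial arc keeps every standard sector standard}: it raises $n$ by one in $X_i$, and $s$ by one in $X_j$ and $X_{j'}$.

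\begin{proof}[Proof of Theorem~\ref{thm:main}]
The \emph{lens} on a chapter $Y$ is the region between $Y$ and a copy of $Y$ pushed into the $4$--manifold rel $\partial Y$. It is a copy of $P\times D^2$, whose product open book consists of the pages of $Y$ and of the pushed-in copy.

\emph{Step 1: three pieces.} Divide $\partial X$ into chapters $Y_1,Y_2,Y_3$. Take the lens on $Y_2$ and cut its pushed-in chapter along a page $P'$ into chapters $C_1$ and $C_3$, with $C_i$ next to $Y_i$. This makes the lens a copy of $U$. The rest of $X$ is a cobordism from the chapter $Y_1\cup C_1$ to the chapter $Y_3\cup C_3$. Decompose it into $1$--, $2$-- and $3$--handles, and put
\begin{align*}
X_1&=(\text{lens on }Y_1\cup C_1)\cup(1\text{--handles}),\\
X_2&=U\sqcup(2\text{--handles}),\\
X_3&=\overline{X\setminus(X_1\cup X_2)}.
\end{align*}
Seen upside down, $X_3$ is a lens on $Y_3\cup C_3$ with $1$--handles. Both $X_1$ and $X_3$ are connected because $X$ is, and so is the level $M$ just above the $1$--handles. Each $2$--handle meets $X_1$ in $S^1\times D^2$ and $X_3$ in $D^2\times S^1$, so as a sector
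\[ X_2=U\sqcup T\sqcup\dots\sqcup T. \]
The wall $H_{31}$ is the exterior of the attaching link $L\subset M$, and $\Sigma$ consists of $P'$ and the tori around $L$.

\emph{Step 2: the middle sector.} The wall $H_{31}$ is a connected cobordism from $\Sigma$ to the page $Y_1\cap Y_3$. Decompose it into $1$-- and $2$--handles, and tunnel along the cores of the $1$--handles, extended down to $\Sigma$. What is left of $H_{31}$ is a compression body. Hence $\Sigma$ is now connected, and so is $X_2$, each component of which meets $\Sigma$. By Lemma~\ref{lem:tunnel} and Definition~\ref{def:trisection}, $X_2$ is standard. Its faces $H_{12}$ and $H_{23}$ are therefore compression bodies too, so $\Sigma$ gives splittings of the inner boundaries of $X_1$ and $X_3$.

\emph{Step 3: the other two sectors.} By Lemma~\ref{lem:tunnel}, the pair $(X_1,Y_1)$ has not changed: $X_1$ is still a lens with $1$--handles on its pushed-in chapter. Slide their feet onto a middle page of that chapter, so that they become split. This shows that the inner boundary of $X_1$ has \emph{some} splitting that makes $X_1$ standard. Every stabilization of that splitting also does so, as does every isotopic splitting, since an isotopy extends over a collar. By Lemmas~\ref{lem:rs} and~\ref{lem:tunnel}, tunneling along enough trivial arcs in $H_{31}$ thus makes $X_1$ standard. Further such tunnels do the same for $X_3$. All three sectors are now standard.

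\emph{Step 4: balancing.} Let $X_i$ have type $(n_i,s_i)$. A trivial tunnel in the wall opposite $X_i$ raises $n_i$ by one and fixes the other two $n_j$, so we can arrange $n_1=n_2=n_3$. The $s_i$ then agree as well, because $p+n_i+s_i$ is the genus of $\Sigma$. No tunnel has touched $\partial X$, so $X_i\cap\partial X=Y_i$ and the trisection induces the given open book.
\end{proof}

\section{Stabilizing Splittings along Graphs}\label{sec:graphs}

For closed manifolds Lemma~\ref{lem:rs} is the classical theorem of Reidemeister and Singer. The usual proofs go through triangulations or Cerf theory; see~\cite{laudenbach} and its references, and~\cite[\S3]{dissler2} for the sutured form used here. We construct the common stabilization directly. Lemma~\ref{lem:sweep} is a form of the folklore principle that a graph without local minima is unknotted (compare~\cite{freedman}). We do not know an earlier source for Lemma~\ref{lem:net}.

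Regard $N$ as a cobordism from $P^-$ to $P^+$ with sides $\partial P\times[0,1]$. A splitting $A\cup B$ is given by a Morse function $h\colon N\to[0,1]$ on this cobordism, with $A=\{h\leq1/2\}$, whose critical points have index $1$ and height $1/4$ or index $2$ and height $3/4$. We take $h$ to be the projection on the sides, and fix a gradient tangent to them. The \emph{lower cores} are the arcs descending from the index $1$ points to $P^-$, and the \emph{upper cores} are the arcs ascending from the index $2$ points to $P^+$. When a level surface moves, we hold its boundary still by an adjustment in a collar of the sides.

Graphs in $N$ are finite and embedded, have smooth edges leaving each vertex in distinct directions, and meet $\partial N$ only in univalent vertices in the interior of $P^-$.

\begin{definition}
A graph $G$ \emph{descends for $h$} if
\begin{enumerate}
\item it contains the lower cores, has no other edges at the index $1$ points, and misses the upper cores;
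\item $h$ has finitely many critical points on each edge, and $h|_G$ has no local minimum outside $P^-$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sweep}
If $G$ descends for $h$, then a regular neighborhood of $P^-\cup G$ is obtained from $A$ by stabilizations and isotopy.
\end{lemma}

\begin{proof}
A critical value can be raised along its ascending disk by a change of the function supported near that disk and creating no critical points \cite[\S4]{milnor}, \cite{laudenbach}. As $G$ misses the upper cores, we may thus raise the index $2$ points above all of $G$ without changing $h$ near $G\cup A$. Subdivide $G$ so that $h$ is strictly monotone on each edge.

Let $A_t$ be a regular neighborhood of $G\cup\{h\leq t\}$. For $t\geq1/2$ above $G$ and below the index $2$ points, $A_t$ is isotopic to $A$. Now lower $t$ to $0$. The isotopy class of $A_t$ can change only when $t$ passes a vertex. At an index $1$ point it does not change, since the core of the handle that is lost lies in $G$. Any other vertex outside $P^-$ has $d\geq1$ edges going down, and passing it uncovers a small cone on $d$ points of the level surface. Contract one leg of this cone, carrying along the edges going up. The other legs become $d-1$ arcs that are parallel into the level surface across disjoint small disks missing the rest of $G$. So $A_t$ has been stabilized $d-1$ times.
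\end{proof}

\begin{lemma}\label{lem:net}
After isotopy, any two splittings of $N$ are given by functions $h$ and $h'$ such that one graph descends for both.
\end{lemma}

\begin{proof}
By uniqueness of collars we may assume $h=h'$ outside a compact set $K\subset\operatorname{int}N$ containing all the critical points. By general position we may also assume that the cores of $h$ miss those of $h'$, and that the restriction of each function to the lower cores of the other is Morse and is regular at the index $1$ points on them.

Fix $x\in K$ and a chart around $x$. Call a vector $w$ \emph{good} if each $f\in\{h,h'\}$ satisfies
\[ df_x(w)\neq0\qquad\text{or}\qquad d^2f_x(w,w)<0. \]
Good vectors form an open set, invariant under $w\mapsto-w$. It is nonempty, because at most one of the two functions is critical at $x$, and its Hessian then has a negative direction. So there is a basis $w_1,w_2,w_3$ of good vectors. Consider a small octahedron in $\operatorname{int}N$ with vertices $x\pm\varepsilon w_j$, chosen off all the cores. For $y$ in its interior, the \emph{star} at $y$ is the union of the six segments from $y$ to these vertices. If $\varepsilon$ is small and $y$ lies in a small enough open neighborhood $V_x$ of $x$, then for both functions $f$:
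\begin{itemize}
\item[(a)] along each segment, $f$ has nowhere zero first derivative or everywhere negative second derivative, and so has no interior local minimum;
\item[(b)] if $df_y\neq0$, then $f$ has negative derivative at $y$ along some segment, because $y$ is interior to the convex hull of the six vertices.
\end{itemize}

Cover $K$ by finitely many $V_x$, and let $V$ be their union. Let $Z$ be the finite set consisting of the vertices of the corresponding octahedra and the interior local minima of each function on the lower cores of the other. No point of $Z$ is critical for $h$ or $h'$. Build $G$ from the lower cores of both functions by making one addition for each $z\in Z$. If $z\in V$, add a star at $z$. Otherwise follow the gradient line of $h=h'$ down from $z$, outside $K$, until it reaches either $P^-$ or a point $y\in V\setminus K$. Add this path and, in the second case, a star at $y$.

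The tips of all these stars already belong to $Z$. So every point of $Z$, and every center of a star, has an edge going down for $h$ and an edge going down for $h'$. By (a), there are no other candidates for a local minimum outside $P^-$. Conditions (a) and (b), and the monotonicity of the paths, survive $C^2$--small perturbations. Since $\dim N=3$, such a perturbation makes $G$ an embedded graph whose added edges miss the critical points and the upper cores. This graph descends for both functions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
Take $G$ from Lemma~\ref{lem:net}. By Lemma~\ref{lem:sweep}, a regular neighborhood of $P^-\cup G$ is the lower half of a stabilization of each splitting.
\end{proof}

\section{Drawing Relative Trisection Diagrams}\label{sec:diagrams}

Theorem~\ref{thm:main} is now proved. To obtain a diagram we choose the tunnels of Step~2 explicitly; any choice that makes $H_{31}$ a compression body will do. A \emph{diagram} consists of $\Sigma$ and systems of curves $\alpha,\beta,\gamma$ bounding disjoint disks that cut $H_{31},H_{12},H_{23}$, respectively, into collars of pages. We start from the handle decomposition of Step~1, with $q_i$ handles of index $i$. (For converting an ordinary Kirby diagram with a marked page to this form, see~\cite[\S1]{cgp}.)

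Let $F$ be the page with one tube added for each $1$--handle, and let $\delta_1,\dots,\delta_{q_1}$ be the meridians of these tubes. Then $M=A\cup(F\times[0,1])\cup B$, where $A\supset P'$ and $B$ are compression bodies, both determined by the curves $\delta_j$. Isotope $L$ into $F\times(0,1)$, with projection to $F$ in general position with respect to itself and the $\delta_j$. Mark on $L$ the lower point of each crossing, each point lying over a $\delta_j$, and one point on each component still unmarked. Let $c$ be the number of marked points.

Tunnel along the cores of the $1$--handles of $A$, which turns $P'$ into $F\times\{0\}$ up to isotopy. Then tunnel along the vertical segments from the marked points down to $F\times\{0\}$. Now $\Sigma$ consists of $F$ and the tori around $L$, joined by $c$ vertical tubes. The marked points cut $L$ into $c$ arcs. The \emph{curtain} of such an arc is the union of the vertical segments below it, and the curtain of $\delta_j$ is $\delta_j\times[0,1]$ capped by its disk in $B$. We keep only the parts of the curtains that lie in $H_{31}$.

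\begin{proposition}
The three walls are compression bodies, and the following curves form a diagram:
\begin{itemize}
\item $\alpha$: the boundaries of the curtains;
\item $\beta$: a parallel copy of each $\delta_j$, the meridians of the vertical tubes with one tube omitted for each component of $L$, and a meridian of each component of $L$;
\item $\gamma$: the same as $\beta$, with the framing curves of $L$ in place of its meridians.
\end{itemize}
In $\beta$ and $\gamma$, the curves on $F$ and on the tori are drawn off the feet of the vertical tubes.
\end{proposition}

\begin{proof}
Before tunneling, curtains meet themselves and one another only along the tunnel segments. Each such segment is an edge of a curtain or a slit running in from its boundary. So in $H_{31}$ the curtains are disjoint embedded disks. Cut along those that hang from $L$. We have then removed from $F\times[0,1]$ a neighborhood of a set that contains $F\times\{0\}$ and is closed under moving down. What remains is a collar of $F\times\{1\}$, in which the other curtains are vertical. These cut the union of that collar and $B$ into a collar of a page.

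By Lemma~\ref{lem:tunnel}, $H_{12}$ consists of a copy of $A$ and the solid tori $S^1\times D^2$ of the $2$--handles, joined by $c$ $1$--handles. The $\beta$ disks cut each solid torus into a ball, leave that ball joined to $A$ by exactly one $1$--handle, and cut $A$ into a collar of a page. The wall $H_{23}$ is the same with the solid tori $D^2\times S^1$, whose meridians are the framing curves.
\end{proof}

At this stage the sectors are $1$--handlebodies meeting $\partial X$ in chapters and the walls are compression bodies, which are the properties verified for the construction in~\cite[\S1]{cgp}. Steps~3 and~4 only add torus summands to the diagram. A trivial tunnel opposite $X_i$ adds a summand \emph{of kind $i$}, carrying a longitude for the tunneled wall and a meridian for each of the other two. Put
\[ n_1=q_1-m+1,\qquad n_2=n_1+c-q_2,\qquad n_3=q_3-m+1, \]
so that $X_i\cong\natural^{\,l+n_i}S^1\times B^3$. For every sufficiently large $n$, adding $n-n_i$ summands of kind $i$ for $i=1,2,3$ gives a diagram of a trisection as in Theorem~\ref{thm:main}, with $k=l+n$. We do not estimate the least such $n$.

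For example, take $X=[-1,1]\times S^3$ with a disk page at each end. There is one $1$--handle, one $3$--handle and no link, so $\Sigma$ is an annulus and each of $\alpha,\beta,\gamma$ is its core. For $\mathbb{CP}^2$ minus a ball, again with disk page, $L$ is a $+1$--framed circle with one marked point. Then $\Sigma$ is a torus with one hole, on which $\alpha$ is a longitude, $\beta$ is a meridian and $\gamma$ is the $(1,1)$ curve.

\end{document}
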